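# A Brégman-type inequality for determinants of 0–1 matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the determinant of a 0–1 matrix by a product with one factor for each row sum and each column sum. Equality holds exactly for direct sums of incidence matrices of projective planes. In particular, an $n\times n$ 0–1 matrix with at most $3n$ ones has determinant at most $24^{n/7}$, as conjectured by Bruhn and Rautenbach. We obtain the corresponding bound for $kn$ ones, for every $k$. We also determine the exponential growth rate of the maximum determinant with $\rho n$ ones for every real $\rho\in[1,6]$, and whenever $\rho-1$ is a prime power. This rate was previously known only for $\rho\le2$.

## 1. Introduction

Let $\mathcal M(n,m)$ be the maximum of $|\det A|$ over all $A\in\{0,1\}^{n\times n}$ with at most $m$ ones.

### Previous results

For fixed $k$, the inequalities of Hadamard and Ryser [9] both give $\mathcal M(n,kn)^{1/n}\le\sqrt k+o(1)$. Improving on Bruhn and Rautenbach [5] and Shitov [12], Araujo, Balogh and Wang [1] proved
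$$\mathcal M(n,m)\le 2^{(m-n)/3}.\tag{1}$$
This has the correct exponential rate for $n\le m\le 2n$. Beyond that range, the best bounds I know of are as follows.

* For $3n$ ones, (1) gives $2^{2n/3}$. Bruhn and Rautenbach [5] conjectured the bound $24^{n/7}$, which is attained by copies of the Fano plane. This is Conjecture 1 of [1].
* For integers $k\ge2$, Scheinerman [10] proved $\mathcal M(n,kn)^{1/n}\le (k^2-1)^{(k-1)/(4k)}k^{1/(2k)}$.
* When every row sum equals $k$, Semonsen [11] proved $|\det A|^{1/n}\le\sqrt k-\frac{t}{2\sqrt k}+O(k^{-3/2})$ with $t=1-\pi^2/12\approx0.178$. He suggested that projective planes, which give $t=1$, are asymptotically optimal.

### New results

A *line* of a matrix is a row or a column. For an integer $d\ge1$ put $N_d=d^2-d+1$. Define $c(0)=0$, $c(1)=1$ and
$$c(d)=\Big(d\,(d-1)^{(N_d-1)/2}\Big)^{1/N_d}\qquad(d\ge2).$$
Thus $c(2)=2^{1/3}$, $c(3)=24^{1/7}$ and $c(4)=2916^{1/13}$.

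A *plane of order $d-1$* is an $N_d\times N_d$ 0–1 matrix $B$ with all line sums equal to $d$ and $BB^{\mathsf T}=(d-1)I+J$, where $J$ is the all-ones matrix. For $d\ge3$ these are the incidence matrices of projective planes of order $d-1$. For $d=1$ we get the matrix $(1)$, and for $d=2$ the incidence matrix of a triangle. In every case $|\det B|=c(d)^{N_d}$.

The main theorem is a determinant analogue of Brégman's inequality for permanents [3].

**Theorem 1.** *If $A\in\{0,1\}^{n\times n}$ has row sums $r_1,\dots,r_n$ and column sums $s_1,\dots,s_n$, then*
$$|\det A|\le W(A):=\prod_{i=1}^n\sqrt{c(r_i)\,c(s_i)}.$$
*For nonsingular $A$, equality holds if and only if $A$ is a direct sum of planes, up to permuting rows and columns.*

**Corollary 2.** *For every integer $k\ge1$ and all $m\ge n\ge 1$,*
$$\mathcal M(n,m)\le c(k)^{(k+1)n-m}\,c(k+1)^{m-kn}.$$
*In particular $\mathcal M(n,kn)\le c(k)^n$, and $\mathcal M(n,3n)\le24^{n/7}$.*

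The case $k=1$ is (1). The case $k=2$ reads
$$\mathcal M(n,m)\le 2^{(3n-m)/3}\,24^{(m-2n)/7},$$
which is strictly stronger than (1) for every $m>2n$. Since $c(k)=\sqrt k-\frac1{2\sqrt k}+O(k^{-3/2})$, we also get the optimal constant $t=1$ in Semonsen's bound, without assuming equal row sums. For small $k$, the bounds on $\mathcal M(n,kn)^{1/n}$ compare as follows.

| $k$ | previous bound | new bound $c(k)$ (sharp) |
|---|---|---|
| 3 | 1.587… [1] | 1.574… |
| 4 | 1.975… [10] | 1.847… |
| 5 | 2.217… [10] | 2.089… |

**Corollary 3.** *If a plane of order $k-1$ exists, then $\lim_n\mathcal M(n,kn)^{1/n}=c(k)$. If planes of orders $k-1$ and $k$ both exist, then for all real $\rho\in[k,k+1]$,*
$$\lim_{n\to\infty}\mathcal M(n,\rho n)^{1/n}=c(k)^{k+1-\rho}\,c(k+1)^{\rho-k}.$$
*In particular, this determines the limit for every $\rho\in[1,6]\cup[8,10]$.*

### Method and credit

We scale $A$ to a doubly stochastic matrix and use it to build a Gram matrix $K$ with spectrum in $(0,1]$. We then bound each diagonal entry of $\log K$ using two moments. For matrices with all line sums equal, this already gives the theorem. Unequal line sums produce an error term, and we show that an entropy term coming from the scaling absorbs it.

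Several ingredients have precedents. Bai and Golub [2] bounded log-determinants by moments. Van Dam, Haemers and Koolen [6] used spectral moments to show that projective planes maximize energy per vertex among regular graphs. Linial, Samorodnitsky and Wigderson [8] used scaling to estimate permanents. As in [1], we simplify paths of degree-two vertices by expanding the determinant.

Apart from textbook facts, we use one external result. A square matrix is *fully indecomposable* if no permutations of its rows and columns make it block triangular with two nonempty square diagonal blocks.

**Scaling theorem** [4, 13]. *If $A$ is a nonnegative fully indecomposable matrix of order $n\ge2$, then there are positive diagonal matrices $U,V$ such that $UAV$ is doubly stochastic.*

Logarithms are natural. Every numerical check below is an evaluation of an explicit elementary expression and can be done on a calculator.

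## 2. Three lemmas

**Lemma 4.** *The sequence $\log c(d)$, $d\ge1$, is strictly concave and strictly increasing.*

*Proof.* Extend the formula for $c$ to real $t\ge2$. Then $2\log c(t)=\log(t-1)+R(t)$, where
$$R(t)=\frac{\log t^2-\log(t-1)}{t^2-(t-1)}=\int_0^1\frac{ds}{q_s(t)},\qquad q_s(t)=(1-s)(t-1)+st^2 .$$
For $t\ge2$ we have $0<q_s'/q_s\le 2/t$ and $q_s''\ge0$. Hence $(1/q_s)''\le 8/(t^2q_s)$. The logarithmic mean is at least the geometric mean, so $R(t)\le1/(t\sqrt{t-1})$. For $t>2$ we have $4(t-1)<t^2$, and therefore
$$R''(t)\le\frac8{t^3\sqrt{t-1}}<\frac1{(t-1)^2}.$$
Thus $\log c$ is strictly concave on $[2,\infty)$. The remaining inequality $c(1)c(3)<c(2)^2$ is equivalent to $24^3<2^{14}$. Finally, a concave sequence tending to $+\infty$ is strictly increasing. ∎

For $0<t\le1$ define
$$\ell(t)=\frac{\log t}{1-t}=-\int_0^1\frac{ds}{1-s+st},\qquad \ell(1)=-1.$$
The integral shows that $\ell'>0$ and $\ell''<0$. So for $a\in(0,1)$ and $t\in(0,1]$,
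$$\log t\le(1-t)\big(\ell(a)+\ell'(a)(t-a)\big),\quad\text{with equality only for }t\in\{a,1\}.\tag{2}$$
Direct calculation gives
$$t\,\ell'(t)=\frac{1-t+t\log t}{(1-t)^2}=\int_0^1\frac{(1-s)\,ds}{1-s+st}\tag{3}$$
and, for $d\ge2$ and $x=1/d$,
$$2\log c(d)=2\log d+(1-x)\,\ell(x-x^2).\tag{4}$$
Put $\gamma(x)=x\,\ell'(x-x^2)$ for $0<x\le\frac12$, and $\gamma(0)=1$.

**Lemma 5.** *The function $\gamma$ is convex, and $0<\gamma<1.1$ on $[0,\frac13]$. If $x<y$ are reciprocals of integers that are at least $3$, then*
$$\gamma(y)-\gamma(x)\le\tfrac98(y-x).$$

*Proof.* By (3),
$$\gamma(x)=\int_0^1\frac{(1-s)\,ds}{(1-x)\big(1-s+s(x-x^2)\big)}.$$
The denominator is a product of two positive concave functions of $x$. The integrand is therefore log-convex in $x$, and so it is convex.

We have $\gamma(\frac13)=1.09979\ldots$ and $\gamma(\frac14)=1.00709\ldots$. Since $\gamma(0)=1$, convexity gives $\gamma<1.1$ on $[0,\frac13]$. In the last assertion $x\le\frac14$ and $y\le\frac13$. The slope of the chord over $[x,y]$ is thus at most that over $[\frac14,\frac13]$, which is $1.112\ldots<\frac98$. ∎

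For $p\ge0$ and $x>0$ let
$$D(p,x)=p\log(p/x)-p+x,$$
with $0\log 0=0$. This is nonnegative and vanishes only for $p=x$. The next lemma is a Pinsker-type inequality; see [7] for inequalities of this kind.

**Lemma 6.** *If $(p_1,\dots,p_d)$ is a probability vector, $d\ge2$ and $x=1/d$, then*
$$\sum_iD(p_i,x)\ge2(1-x)\sum_i(p_i-x)^2.$$

*Proof.* The function $f(t)=(2t+4)(t\log t-t+1)-3(t-1)^2$ has $f(1)=f'(1)=0$ and $f''(t)=4(\log t+1/t-1)\ge0$. Hence $f\ge0$, which is the standard estimate
$$D(p,x)\ge\frac{3(p-x)^2}{2(p+2x)}.$$
Put $z_i=p_i-x$. It suffices to prove $\sum_i z_i^2\psi(z_i)\ge0$, where
$$\psi(z)=\frac3{2(z+3x)}-2(1-x).$$
The function $\psi$ is decreasing and convex on $[-x,\infty)$, and $\psi(0)=(1-2x)^2/(2x)\ge0$.

Let $s$ be the sum of the positive $z_i$, so $0\le s\le1-x$. If $\psi(s)\ge0$, every term is nonnegative. Suppose $\psi(s)<0$. Then the positive $z_i$ contribute at least $s^2\psi(s)$.

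There are at most $d-1$ negative $z_i$, and their sum is $-s$. On $[-x,0]$ the function $z^2\psi(z)$ is convex, being a product of nonnegative decreasing convex functions. Padding with zeros and applying Jensen's inequality, the negative $z_i$ contribute at least $\frac{s^2}{d-1}\psi(-\frac s{d-1})$. The total is at least
$$s^2\left[\frac32\left(\frac1{3x+s}+\frac1{3-3x-s}\right)-2\right].$$
This is nonnegative because the two denominators are positive and add up to $3$. ∎

## 3. The spectral inequality

Let $\Gamma$ be the bipartite graph of $A$. Its vertices are the rows and columns, and its edges are the ones. Write $d_v$ for the degree of $v$, so that $W(A)=\prod_v\sqrt{c(d_v)}$.

In Sections 3 and 4, $A$ is nonsingular and fully indecomposable, and $n\ge2$. Then $\Gamma$ is connected and has minimum degree at least $2$.

Let $P=UAV$ be a doubly stochastic scaling. It gives each edge $uv$ a weight $p_{uv}=p_{vu}>0$, and the weights at each vertex sum to $1$. Put
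$$x_v=\frac1{d_v},\qquad b_v=x_v-x_v^2,\qquad E_v=\sum_{u\sim v}D(p_{uv},x_v),\qquad Q_v=\sum_{u\sim v}(p_{uv}-x_v)^2.$$
Given parameters $a_v\in(0,1)$, define
$$\begin{aligned}
g_v&=x_v\,\ell'(a_v),\\
\varepsilon_v&=(1-x_v)\big[\ell(a_v)+\ell'(a_v)(b_v-a_v)-\ell(b_v)\big],\\
S_v&=E_v-g_vx_vQ_v,\\
C_v&=\tfrac12\sum_{u,w\sim v}p_{uv}p_{wv}(g_u-g_w)(x_u-x_w).
\end{aligned}$$
Thus $C_v$ is the covariance of $g_u$ and $x_u$ when a neighbour $u$ of $v$ is chosen with probability $p_{uv}$.

**Proposition 7.** *For every choice of the parameters,*
$$2\log|\det A|\le\sum_{\text{rows }i}\big(2\log c(d_i)+\varepsilon_i-S_i\big)+\sum_{\text{columns }j}C_j .$$

*Proof.* Let $M$ be the matrix with entries $\sqrt{x_ip_{ij}}$, and let $K=MM^{\mathsf T}$. Since $A$ is a 0–1 matrix,
$$M=\operatorname{diag}(x_i)^{1/2}\,U^{1/2}AV^{1/2}.$$
Since $P$ is doubly stochastic,
$$\log\det U+\log\det V=\sum_{i,j}p_{ij}\log p_{ij}=\sum_i(E_i-\log d_i).$$
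Therefore
$$2\log|\det A|=\sum_i(2\log d_i-E_i)+\log\det K.\tag{5}$$

For $z\in\mathbb R^n$, Cauchy–Schwarz in each column gives
$$z^{\mathsf T}Kz=\sum_j\Big(\sum_{i\sim j}\sqrt{p_{ij}}\,\sqrt{x_i}\,z_i\Big)^2\le\sum_j\sum_{i\sim j}x_iz_i^2=\sum_iz_i^2 .$$
So the spectrum of $K$ lies in $(0,1]$. Also $K_{ii}=x_i$. Apply (2) with $a=a_i$ to $K$ by the spectral theorem, and take the $(i,i)$ entry:
$$(\log K)_{ii}\le(1-x_i)\big[\ell(a_i)+\ell'(a_i)(x_i-a_i)\big]-\ell'(a_i)\sum_{k\ne i}K_{ik}^2.\tag{6}$$

The entries of $M$ are nonnegative, so
$$K_{ik}^2=x_ix_k\Big(\sum_j\sqrt{p_{ij}p_{kj}}\Big)^2\ge x_ix_k\sum_jp_{ij}p_{kj}.$$
Using $\sum_jp_{ij}=1$ and $\sum_jp_{ij}^2=x_i+Q_i$, we get
$$\begin{aligned}
\sum_i\ell'(a_i)\sum_{k\ne i}K_{ik}^2
&\ge\sum_j\Big[\Big(\sum_ip_{ij}g_i\Big)\Big(\sum_kp_{kj}x_k\Big)-\sum_ig_ix_ip_{ij}^2\Big]\\
&=\sum_ig_ix_i-\sum_jC_j-\sum_ig_ix_i(x_i+Q_i)\\
&=\sum_i(1-x_i)\,\ell'(a_i)\,x_i^2-\sum_ig_ix_iQ_i-\sum_jC_j .
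\end{aligned}$$
Summing (6) over $i$ now gives
$$\log\det K\le\sum_i\big[(1-x_i)\ell(b_i)+\varepsilon_i+g_ix_iQ_i\big]+\sum_jC_j .$$
Substitute this into (5) and use (4). ∎

Adding Proposition 7 for $A$ and for $A^{\mathsf T}$, we obtain
$$4\log|\det A|\le4\log W(A)-\Delta,\qquad\text{where }\ \Delta=\sum_v(S_v-C_v-\varepsilon_v).\tag{7}$$

## 4. The entropy absorbs the covariance

Call a vertex *big* if its degree is at least $3$. We now fix the parameters.

If $v$ is big, take $a_v=b_v$. Then $g_v=\gamma(x_v)$ and $\varepsilon_v=0$.

For vertices of degree $2$, note that
$$\tfrac12\ell'(\tfrac14)=1.434\ldots>\gamma(\tfrac13)>1.0968\ldots=\tfrac12\ell'(\tfrac5{16}).$$
If $d_v=2$, we can therefore choose $a_v\in(\frac14,\frac5{16})$ so that $g_v=\gamma(\frac13)$. The function $\ell(a)+\ell'(a)(\frac14-a)$ is increasing for $a>\frac14$, so
$$\varepsilon_v\le\tfrac12\big[\ell(\tfrac5{16})-\tfrac1{16}\ell'(\tfrac5{16})-\ell(\tfrac14)\big]=0.00971\ldots<0.0098.\tag{8}$$

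**Proposition 8.** *Suppose that $\Gamma$ is not a cycle and contains no path on four vertices that all have degree $2$. Then $\Delta\ge0$. If $\Delta=0$, then $\Gamma$ is $d$-regular for some $d\ge3$ and $P=A/d$.*

*Proof.* We bound $S_v$ from below and $C_v$ from above, and then regroup the resulting terms.

**Step 1: the terms $S_v$.** Put $\theta_3=0.725$, and $\theta_d=0.81$ for $d\ge4$. By Lemma 5, $0<g_v<1.1$ for all $v$. Lemma 6 then gives $S_v\ge\big(1-\frac{0.55}{d_v-1}\big)E_v$. Hence
$$S_v\ge\theta_{d_v}\sum_{u\sim v}D(p_{uv},x_v)\qquad\text{if $v$ is big.}\tag{9}$$
If $d_v=2$ and the edges at $v$ have weights $p$ and $1-p$, Lemma 6 gives $E_v\ge Q_v$, so
$$S_v\ge0.45\,Q_v=0.9\,(p-\tfrac12)^2.\tag{10}$$

**Step 2: the terms $C_v$.** Put $h_u=x_u$ if $u$ is big, and $h_u=\frac5{12}$ otherwise. If $u$ is big and $d_w=2$, Lemma 5 gives
$$(g_u-g_w)(x_u-x_w)\le\tfrac98(\tfrac13-x_u)(\tfrac12-x_u)=\tfrac98\big[(\tfrac5{12}-x_u)^2-\tfrac1{144}\big].\tag{11}$$
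Together with Lemma 5 for two big vertices, this shows that
$$(g_u-g_w)(x_u-x_w)\le\tfrac98(h_u-h_w)^2\qquad\text{for all }u,w.$$
So $C_v$ is at most $\frac98$ times the variance of $h_u$. A variance is at most the mean square deviation from any constant. In particular,
$$C_v\le\tfrac98\sum_{u\sim v}p_{uv}(h_u-x_v)^2\qquad\text{if $v$ is big.}\tag{12}$$
For the other vertices we claim that
$$C_v\le\tfrac98\sum_{u\sim v,\ u\text{ big}}p_{uv}(\tfrac13-x_u)(\tfrac12-x_u)\qquad\text{if }d_v=2.\tag{13}$$
If $v$ has no big neighbour, then $C_v=0$. If it has one, (13) follows from (11) and the definition of $C_v$. If it has two, bound the variance by the mean square deviation from $\frac13$, and use $0\le\frac13-x_u\le\frac12-x_u$.

**Step 3: regrouping.** A *thread* is a component of the subgraph induced by the vertices of degree $2$. By hypothesis, a thread is a path with $t\in\{1,2,3\}$ vertices. It is joined to big vertices by exactly two edges, its *end edges*.

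For $d\ge3$ and $x=1/d$ define
$$\tau(x)=\tfrac94(\tfrac5{12}-x)^2-\tfrac1{128},\qquad G_d(p)=\theta_d\,D(p,x)-\tau(x)\,p .$$
An end edge of weight $p$ whose big endpoint has degree $d$ contributes a total of $\tau(x)p$ to the right sides of (12) and (13). By (8)–(13), $\Delta$ is therefore at least the sum of the following terms.

* For each edge of weight $p$ joining big vertices of degrees $d,d'$, with $x=1/d$ and $y=1/d'$:
$$\theta_dD(p,x)+\theta_{d'}D(p,y)-\tfrac94\,p\,(x-y)^2.\tag{14}$$
* For each thread with $t$ vertices, whose end edges have weights $p,p'$ and big endpoints of degrees $d,d'$:
$$G_d(p)+G_{d'}(p')+t\big[0.9(p-\tfrac12)^2-0.0098\big].\tag{15}$$

In (15) we used that the weights along a thread alternate between $p$ and $1-p$. In particular, $p'=1-p$ if $t$ is odd, and $p'=p$ if $t=2$.

**Step 4: the term (14) is positive if $d\ne d'$.** For $\theta,\theta'>0$ put $\mu=(\theta x+\theta'y)/(\theta+\theta')$. Then
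$$\theta D(p,x)+\theta'D(p,y)=(\theta+\theta')D(p,\mu)+p\Big[\theta\log\frac\mu x+\theta'\log\frac\mu y\Big].$$
It suffices to find $\theta\le\theta_d$ and $\theta'\le\theta_{d'}$ for which the bracket exceeds $\frac94(x-y)^2$. We may assume $d<d'$.

If $(d,d')=(3,4)$, take $\theta=0.725$ and $\theta'=0.81$. Then $\mu=0.289359\ldots$ and the bracket is $0.01586\ldots$, while $\frac94(x-y)^2=0.015625$.

In every other case $x+y\le\frac8{15}$. Take $\theta=\theta'=0.725$. The bracket is
$$0.725\log\frac{(x+y)^2}{4xy}\ge0.725\,\frac{(x-y)^2}{(x+y)^2}>2.5\,(x-y)^2 .$$

**Step 5: the term (15) is positive.** We first show that
$$G_d(p)\ge0.15\,p-0.0588\qquad(d\ge3,\ p\ge0).\tag{16}$$
Let $x=1/d$ and $s=(0.15+\tau(x))/\theta_d$. The inequality $D(p,xe^s)\ge0$ says that $D(p,x)\ge sp-x(e^s-1)$. Hence
$$G_d(p)\ge0.15\,p-B_d,\qquad\text{where }B_d=\theta_d\,x\,(e^s-1).$$
The first three values are as follows.

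| $d$ | $\tau(1/d)$ | $s$ | $B_d$ |
|---|---|---|---|
| 3 | 0.0078125 | 0.21767… | 0.05876… |
| 4 | 0.0546875 | 0.25270… | 0.05821… |
| 5 | 0.0978125 | 0.30594… | 0.05798… |

For real $0<x\le\frac15$, the function $s(x)=(0.15+\tau(x))/0.81$ satisfies $s>0.3$ and
$$-x\,s'(x)=\tfrac{50}9\,x\,(\tfrac5{12}-x)\le\tfrac{50}9\big(\tfrac5{24}\big)^2<0.25<1-e^{-0.3}.$$
Thus $\big(x(e^s-1)\big)'=e^s(1-e^{-s}+xs')>0$ on this interval. It follows that $B_d\le B_5$ for $d\ge5$, which proves (16).

If $t\in\{1,3\}$, then $p+p'=1$. By (16), the term (15) is at least
$$0.15-2(0.0588)-3(0.0098)=0.003>0.$$
If $t=2$, then $p'=p$, and the term (15) is at least
$$2\big[0.15\,p+0.9(p-\tfrac12)^2-0.0686\big]=2\big[0.9(p-\tfrac5{12})^2+0.00015\big]>0.$$

**Conclusion.** When $d=d'$, the term (14) equals $2\theta_dD(p,1/d)\ge0$. So all terms are nonnegative and $\Delta\ge0$.

If $\Delta=0$, then there are no threads and every edge joins vertices of equal degree. Since $\Gamma$ is connected, it is $d$-regular for some $d\ge3$. Every term $2\theta_dD(p,1/d)$ vanishes, so every weight is $1/d$. ∎

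## 5. Proofs of the main results

*Proof of Theorem 1.* Direct sums of planes give equality. We prove the inequality and the converse by induction on $n$. The case $n=1$ is trivial, and we may assume that $A$ is nonsingular.

**Case 1: $A$ is not fully indecomposable.** After permutations, $A=\begin{pmatrix}A_1&Z\\0&A_2\end{pmatrix}$ with square diagonal blocks. By induction and Lemma 4,
$$|\det A|\le W(A_1)W(A_2)\le W(A).$$
Since $c$ is strictly increasing, equality forces $Z=0$. It also forces equality for $A_1$ and $A_2$, so $A$ is then a direct sum of planes.

From now on $A$ is fully indecomposable.

**Case 2: $\Gamma$ is a cycle.** It has two perfect matchings, so $|\det A|\le2$. Nonsingularity gives $n\ge3$, so $W(A)=2^{n/3}\ge2$. Equality forces $n=3$, and then $A$ is a plane of order $1$.

**Case 3: $\Gamma$ is not a cycle and has a path on four vertices of degree $2$.** Extend this to a path $u\,v_1v_2v_3v_4\,w$, where the $v_i$ have degree $2$. We may assume that $u,v_2,v_4$ are rows and $v_1,v_3,w$ are columns.

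Let $A'$ be $A$ with the four lines $v_1,\dots,v_4$ deleted. The submatrix of $A$ on rows $v_2,v_4$ and columns $v_1,v_3$ is $\begin{pmatrix}1&1\\0&1\end{pmatrix}$. Taking its Schur complement gives
$$|\det A|=|\det(A'+F)|,$$
where $F$ has a $1$ in position $(u,w)$ and zeros elsewhere.

If $A_{uw}=0$, then $A'+F$ is a 0–1 matrix in which every remaining line keeps its original sum. By induction, $|\det A|\le2^{-2/3}W(A)<W(A)$.

Suppose $A_{uw}=1$. If $d_u=2$, the three rows $u,v_2,v_4$ are supported in three columns. Full indecomposability then forces $n=3$, so $\Gamma$ is a hexagon, which is excluded. Hence $d_u\ge3$, and likewise $d_w\ge3$.

Let $A''$ be $A'$ with row $u$ and column $w$ deleted. Linearity in row $u$, induction and Lemma 4 give
$$|\det A|\le|\det A'|+|\det A''|\le2^{-2/3}\,W(A)\cdot\frac{\sqrt{c(d_u-1)c(d_w-1)}+1}{\sqrt{c(d_u)c(d_w)}}.$$
If $d_u=d_w=3$, the fraction is $(c(2)+1)/c(3)<1.44$. Otherwise it is at most
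$$1+\big(c(3)c(4)\big)^{-1/2}=1.5863\ldots.$$
Both numbers are less than $2^{2/3}=1.5874\ldots$, so $|\det A|<W(A)$.

**Case 4: none of the above.** Proposition 8 and (7) give $|\det A|\le W(A)$.

Suppose equality holds. Then $\Delta=0$, so $\Gamma$ is $d$-regular with $d\ge3$ and $P=A/d$. Consequently $K=AA^{\mathsf T}/d^2$, and every $a_i$ equals $a=(d-1)/d^2$.

All the inequalities (6) must be equalities. Summing them and using (2), we see that every eigenvalue of $K$ is $a$ or $1$. Since $\Gamma$ is connected and regular, the eigenvalue $1$ is simple and its eigenvector is the all-ones vector. So $K=aI+(1-a)J/n$, that is,
$$AA^{\mathsf T}=(d-1)I+\frac{N_d}{n}J.$$
The diagonal entries equal $d$, so $n=N_d$ and $A$ is a plane of order $d-1$. ∎

*Proof of Corollary 2.* We may assume that $A$ is nonsingular. By Lemma 4, for every integer $d\ge1$,
$$\log c(d)\le\log c(k)+(d-k)\log\frac{c(k+1)}{c(k)},$$
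and the slope on the right is positive. Sum this over the $2n$ lines of $A$, whose sums total at most $2m$, and apply Theorem 1. ∎

*Proof of Corollary 3.* The upper bounds are Corollary 2. For the lower bounds, take the direct sum of

* $\lfloor(k+1-\rho)n/N_k\rfloor$ planes of order $k-1$,
* $\lfloor(\rho-k)n/N_{k+1}\rfloor$ planes of order $k$, and
* an identity matrix of bounded size that brings the order to $n$.

This matrix has at most $\rho n$ ones, and its absolute determinant is within a constant factor of the upper bound. For $\rho=k$, no plane of order $k$ is needed. Planes exist of order $0$, of order $1$ and of every prime power order. In particular they exist for the orders $0,\dots,5$ and $7,8,9$. ∎

## 6. Row sums alone

Brégman's inequality involves only row sums. Our argument gives such a bound when the row sums are not too small.

**Theorem 9.** *If every row sum $r_i$ of $A\in\{0,1\}^{n\times n}$ is at least $11$, then $|\det A|\le\prod_ic(r_i)$.*

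*Proof.* Assume that $A$ is nonsingular, and put it in block triangular form with fully indecomposable diagonal blocks. Let $P$ be the direct sum of doubly stochastic scalings of these blocks. The ones of $A$ outside the blocks get weight $0$, and we keep $x_i=1/r_i$.

Identity (5) still holds, because $\det A$ is the product of the determinants of the blocks. The rest of the proof of Proposition 7 is unchanged, and it involves only the parameters of the rows.

Take $a_i=b_i$. Then $\varepsilon_i=0$, and $S_i\ge0$ by Lemmas 5 and 6. We have
$$\gamma(\tfrac1{11})=0.92976\ldots<0.92988\ldots=\gamma(\tfrac1{12}).$$
By convexity, $\gamma(1/d)$ is increasing in the integer $d\ge11$. Hence $(g_i-g_k)(x_i-x_k)\le0$ for all rows $i,k$, and so $C_j\le0$ for every column $j$. The inequality of Proposition 7 now gives the result. ∎

I do not know whether Theorem 9 holds without the restriction on the row sums. The exact growth rate at densities not covered by Corollary 3 also remains open. The conjectures of [1] on permanents are not addressed here.
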